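\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exple}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\taut}{\mathrm{TAut}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Fox calculus, the Turaev cobracket in genus zero\\ and the Kashiwara-Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
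Alekseev, Kawazumi, Kuno and Naef proved that a special expansion of the fundamental group of a genus zero surface linearizes the Turaev cobracket exactly when it comes from a solution of the Kashiwara-Vergne (KV) problem. We give a short, self-contained proof of this theorem for any number of boundary components, including the accompanying formula for the self-intersection map.

The proof expresses Turaev's self-intersection map as a trace, computed in a basis of the augmentation ideal. The topology provides one basis and the grading provides another. The Jacobian in the second KV equation appears as the log-determinant of the matrix relating them.
\end{abstract}
{\bf keywords:} Turaev cobracket, Kashiwara-Vergne problem, Fox derivatives

\section{Introduction}

Let $\Sigma\subset\mathbb{R}^2$ be a disk with $n\ge1$ holes, let $\pi$ be its fundamental group with standard generators $\gamma_1,\dots,\gamma_n$, and let $\K$ be a field of characteristic zero. The span $|\K\pi|$ of free homotopy classes of loops carries the Goldman bracket \cite{Go} and the framed Turaev cobracket $\delta^+$ \cite{Tu91}. They come from two operations on based loops: a double bracket $\kappa$, which records intersections, and a map $\mu:\K\pi\to|\K\pi|\otimes\K\pi$, which records self-intersections.

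Put $A=\K\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ and $x=x_1+\dots+x_n$. Let $F$ be a tangential automorphism satisfying the first KV equation
\[
F(x)=\log(e^{x_1}\cdots e^{x_n}). \tag{KVI}
\]
The special expansion $\theta:\gamma_i\mapsto F^{-1}(e^{x_i})$ turns the loop operations into operations $\kappa_\theta$, $\mu_\theta$, $\delta^+_\theta$ on $A$ and on the space $|A|$ of cyclic words. Their lowest order terms $\kappa^\alg$, $\mu^\alg$, $\delta^\alg$ do not depend on $F$. They define the Kirillov-Kostant-Souriau (KKS) bracket and Schedler's cobracket \cite{Sch} on $|A|$.

The second KV equation \cite{KV}, in the form given in \cite{AT}, constrains the Jacobian cocycle $j(F^{-1})\in|A|$. Its topological meaning was found by Alekseev, Kawazumi, Kuno and Naef. To state their result, set
\[
s(z)=\frac1z-\frac1{1-e^{-z}},
\]
and for $f\in\K[[z]]$ write $f^+\otimes f^-=f(x\otimes1-1\otimes x)$.

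\begin{thm}[\cite{AKKN}, Theorem 1.1 and Sections 7--8]\label{thm:main}
If $F$ satisfies {\rm (KVI)}, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\delta^+_\theta=\delta^\alg$;
\item[\rm(ii)] $j(F^{-1})$ is central for the KKS bracket;
\item[\rm(iii)] the second KV equation holds up to linear terms, that is,
\[
j(F^{-1})=\Big|\sum_i h(x_i)-h(x)\Big|+\sum_i c_i|x_i|
\quad\text{for some } h\in z^2\K[[z]],\ c_i\in\K .
\]
\end{enumerate}
When they hold, and $g=\dot h$ is the derivative of $h$, we have
\begin{equation}\label{eq:mu}
\mu_\theta(a)=\mu^\alg(a)+|s^-|\otimes as^+-|as^-|\otimes s^++|g^+|\otimes[a,g^-].
\end{equation}
\end{thm}

The original proof, like its higher genus extension \cite{AKKN2}, factors the cobracket through a divergence with values in $|A|\otimes|A|$. One shows that this divergence is a Lie algebra cocycle, refines it to tangential and based versions, integrates it to a group cocycle and compares the result with $j$. The linearization of $\kappa$ is a separate input. See \cite{Ka} for a survey and \cite{Ta1,Ta2} for a formulation of the divergence by connections. The arguments of \cite{Mas,AN} construct particular expansions satisfying (i), but do not characterize them.

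The present proof needs none of these steps involving the double divergence. It works with $n\times n$ matrices over $A$ and with the map $q_\theta=(\ve\otimes1)\mu_\theta:A\to A$, where $\ve$ is the augmentation. Everything is deduced from the following identity, in which $\iota$ is the antipode.

\begin{thm}\label{thm:key}
If $F$ satisfies {\rm (KVI)}, then for all $a\in A$,
\[
q_\theta(a)=q^\alg(a)+(a-\ve(a))\,s(x)+\{a,\iota j(F^{-1})\}.
\]
\end{thm}

Here is the reason. Up to one and the same derivation, $q_\theta$ is the trace of $\kappa_\theta$ in the basis $\theta(\gamma_i)-1$ of the right ideal $\ker\ve$, and $q^\alg$ is the trace of $\kappa^\alg$ in the basis $x_i$. Changing the double bracket produces the term with $s$. Changing the basis produces the term with $j$, by a single application of the Leibniz rule.

\begin{rem}
The principle that self-intersections are a divergence of intersections is due to \cite{AKKN}, and Theorem \ref{thm:key} is implicit there. Our contribution is to obtain it from a one-sided trace. We also use the following ideas of others.
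\begin{itemize}
\item The map $q$ goes back to Turaev \cite{Tu78}. The formula recovering $\mu$ from it is Massuyeau's \cite[\S2.3]{Mas}.
\item Log-determinants of Fox matrices were related to trace cocycles by Massuyeau and Sakasai \cite{MS}.
\item Proposition \ref{prop:kappa} is due to Massuyeau and Turaev (see \cite{MT13} and \cite[Theorem 5.2]{Mas}). Proving it from the value on the boundary follows the moment map approach of Naef \cite{Naef}.
\item Theorem \ref{thm:center} is from \cite{AKKN}; see also \cite{CBEG}. Our argument shortens theirs and uses the same test words.
\end{itemize}
All the statements we need from this list are proved below. The only topological fact we quote is that the loop operations are well defined.
\end{rem}

The paper is organized as follows. Sections \ref{sec:der} and \ref{sec:db} contain the algebra, and Section \ref{sec:GT} the topology. Theorem \ref{thm:key} is proved in Section \ref{sec:exp} and Theorem \ref{thm:main} in Section \ref{sec:KV}. Appendix \ref{app} determines the center of the KKS bracket.

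\section{Derivations and traces on free associative algebras}\label{sec:der}

In this section, we write $j$ as a log-determinant and define the trace of a double derivation.

Throughout, linear maps are continuous and tensor products are completed. The generators $x_i$ are primitive, $I=\ker\ve$, and $L\subset A$ is the completed free Lie algebra. We denote by $a\mapsto|a|$ the projection to $|A|=A/[A,A]$, and put ${\bf1}=|1|$.

\subsection{The Jacobian cocycle}

The group $\taut$ consists of tuples $F=(F_1,\dots,F_n)$ with $F_i\in\exp(L)$. It acts on $A$ by $F(x_i)=F_i^{-1}x_iF_i$, and its product is $(FG)_i=F_i\,F(G_i)$. Its Lie algebra is $L^{\oplus n}$. Write $a=\ve(a)+\sum_ka^kx_k$ for $a\in A$. The cocycle $j:\taut\to|A|$ of \cite{AT} is defined by
\begin{equation}\label{eq:j}
j(FG)=j(F)+F\cdot j(G),\qquad
\frac{d}{dt}\Big|_{t=0}j(e^{tu})=\dv(u):=\sum_i|x_i(u_i)^i| .
\end{equation}
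These conditions determine $j$, since they give $\frac{d}{dt}j(e^{tu})=e^{tu}\cdot\dv(u)$.

For a matrix $P\in1+M_n(I)$, put $\ldet P=\sum_i|(\log P)_{ii}|$. The map $M\mapsto\sum_i|M_{ii}|$ kills commutators. So $\ldet(PP')=\ldet P+\ldet P'$ by the Baker-Campbell-Hausdorff formula.

\begin{lem}\label{lem:j}
Define $J_F\in1+M_n(I)$ by $x_iF_i=\sum_k(J_F)_{ik}\,x_k$. Then $j(F)=\ldet J_F$.
\end{lem}

\begin{proof}
We have $x_i(FG)_i=F_i\,F(x_iG_i)=\sum_kF_i\,F((J_G)_{ik})\,F_k^{-1}\,x_kF_k$. Hence
\[
J_{FG}=\Lambda\,F(J_G)\,\Lambda^{-1}J_F,\qquad\Lambda=\diag(F_i),
\]
which gives the first condition in \eqref{eq:j}. The second holds because $(J_F)_{ik}=\delta_{ik}+x_i(F_i)^k$ and $(e^{tu})_i=1+tu_i+O(t^2)$.
\end{proof}

\subsection{Double derivations}

We regard $A\otimes A$ as a bimodule by $a(c'\otimes c'')b=ac'\otimes c''b$, and write $[b,C]=bC-Cb=\ad_bC$. A \emph{double derivation} is a derivation $\phi:A\to A\otimes A$. We write $\phi(b)=\phi'(b)\otimes\phi''(b)$, omitting the sum. The expression
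\begin{equation}\label{eq:cyc}
\phi(|b_1\cdots b_m|):=\sum_k\phi''(b_k)\,b_{k+1}\cdots b_mb_1\cdots b_{k-1}\,\phi'(b_k)
\end{equation}
is cyclically symmetric and equals $\phi''(b)\phi'(b)$ for $b=b_1\cdots b_m$. Thus it defines a map $|A|\to A$.

We say that $\phi$ is \emph{inner on} $b$ if $\phi(b)=[b,C]$ for some $C\in A\otimes A$. In that case $\phi$ is inner on power series in $b-\ve(b)$, with the same $C$. It is also inner on conjugates of $b$, since
\[
\phi(c^{-1}bc)=[c^{-1}bc,\ c^{-1}\phi(c)+c^{-1}Cc].
\]

\begin{lem}\label{lem:rigid}
If $\phi$ is inner on every $x_i$ and $\phi(x)=0$, then $\phi=0$.
\end{lem}

\begin{proof}
Let $\phi(x_i)=[x_i,C_i]$, and let $C_i^{p,r}$ be the part of $C_i$ of bidegree $(p,r)$, with $C_i^{p,-1}=0$. The equation $\phi(x)=0$ says that $\sum_ix_iC_i^{p,r}=\sum_iC_i^{p+1,r-1}x_i$. The sum $\sum_ix_iA$ is direct, so all $C_i^{p,r}$ vanish by induction on $r$.
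\end{proof}

\subsection{Traces}

Let $y_i=\sum_kx_kP_{ki}$ with $P\in1+M_n(I)$. Then $y=(y_1,\dots,y_n)$ is a basis of $I$ as a right $A$-module. Its Fox derivatives are defined by $a=\ve(a)+\sum_iy_i\,\pa^y_i(a)$, and they satisfy
\begin{equation}\label{eq:fox}
\pa_i^y(ab)=\pa_i^y(a)\,b+\ve(a)\,\pa_i^y(b).
\end{equation}

\begin{dfn}
The \emph{trace} of a double derivation $\phi$ in the basis $y$ is
\[
\tr_y\phi=\sum_i\phi''(y_i)\,\pa_i^y\big(\phi'(y_i)\big)\in A .
\]
For the basis $(x_1,\dots,x_n)$ we write simply $\pa_i$ and $\tr$.
\end{dfn}

\begin{lem}[Change of basis]\label{lem:change}
We have $\tr_y\phi=\tr\phi+\phi(\ldet P)$.
\end{lem}

\begin{proof}
By the Leibniz rule,
\[
\phi(y_i)=\sum_k\Big(\phi'(x_k)\otimes\phi''(x_k)P_{ki}+x_k\phi'(P_{ki})\otimes\phi''(P_{ki})\Big).
\]
Since $\sum_iP_{ki}\pa_i^y=\pa_k$ and $\pa_i^y(x_kb)=(P^{-1})_{ik}b$, we get
\[
\tr_y\phi=\tr\phi+\sum_{i,k}\phi''(P_{ki})\,(P^{-1})_{ik}\,\phi'(P_{ki}).
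\]
Put $P=1-N$. By \eqref{eq:cyc}, $\phi$ maps $\frac1m\sum_i|(N^m)_{ii}|$ to $\sum_{i,k}\phi''(N_{ki})(N^{m-1})_{ik}\phi'(N_{ki})$. Summing over $m\ge1$ identifies the last term above with $\phi(\ldet P)$.
\end{proof}

\begin{exple}\label{ex:inner}
Let $\phi=[-,C]$ with $C=C'\otimes C''$. Then $\phi$ vanishes on $|A|$. From $\phi(x_i)=x_iC'\otimes C''-C'\otimes C''x_i$ we get $\tr\phi=nC''C'-C''(C'-\ve(C'))$. So if $C''C'=0$, then $\tr\phi=(\ve\otimes1)C$.
\end{exple}

\section{Double brackets}\label{sec:db}

In this section, we show that the trace of a double bracket obeys the product rule of a self-intersection map, and we introduce the graded operations.

\subsection{The trace of a double bracket}

A \emph{double bracket} (cf.\ \cite{vdB}; we do not require skew-symmetry) is a bilinear map $\Pi=\Pi'\otimes\Pi'':A\times A\to A\otimes A$ such that each $\Pi(a,-)$ is a double derivation and
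\begin{equation}\label{eq:first}
\Pi(ab,c)=\Pi'(a,c)\,b\otimes\Pi''(a,c)+\Pi'(b,c)\otimes a\,\Pi''(b,c).
\end{equation}
The two multiplications in \eqref{eq:first} commute with the bimodule structure of $A\otimes A$. The map
\[
a\mapsto C_a:=1\otimes a-a\otimes1
\]
obeys the same rule as $a\mapsto\Pi(a,c)$. As in \cite{Mas}, we call $q:A\to A$ a \emph{quasi-derivation} for $\Pi$ if
\[
q(ab)=q(a)\,b+a\,q(b)+(\ve\otimes1)\Pi(a,b).
\]
Two quasi-derivations for $\Pi$ differ by a derivation.

\begin{lem}\label{lem:quasi}
For every basis $y$, the map $Q(a)=\tr_y\Pi(a,-)$ is a quasi-derivation for $\Pi$.
\end{lem}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:fox},
\[
Q(ab)=Q(a)b+aQ(b)+\sum_i\big((\ve\otimes1)\Pi(a,y_i)\big)\,\pa_i^y(b).
\]
Since $\ve(y_i)=0$, the last sum is $(\ve\otimes1)\Pi\big(a,\sum_iy_i\pa_i^y(b)\big)=(\ve\otimes1)\Pi(a,b)$.
\end{proof}

\subsection{The KKS double bracket}

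The double bracket $\kappa^\alg$ is defined by $\kappa^\alg(x_i,x_k)=\delta_{ik}C_{x_i}$. Note that $C_{x_i}=-[x_i,1\otimes1]$. By \eqref{eq:first}, for every $a\in A$,
\begin{equation}\label{eq:KKS}
\kappa^\alg(a,-)\text{ is inner on each }x_k,\qquad\kappa^\alg(a,x)=C_a .
\end{equation}

For $H\in|A|$, let $\{a,H\}\in A$ be the value of $\kappa^\alg(a,-)$ on $H$ in the sense of \eqref{eq:cyc}. The \emph{KKS bracket} of $|a|$ and $H$ is $|\{a,H\}|$. By \eqref{eq:first}, $\{-,H\}$ is a derivation. For a word in the generators, $H=|z_1\cdots z_m|$, we have
\begin{equation}\label{eq:ham}
\{x_i,H\}=[x_i,H_i],\qquad H_i:=\sum_{k:\,z_k=x_i}z_{k+1}\cdots z_mz_1\cdots z_{k-1},
\end{equation}
and we extend $H\mapsto H_i$ linearly. In particular, for $f\in\K[[z]]$,
\begin{equation}\label{eq:casimir}
\{a,|f(x_i)|\}=0,\qquad\{a,|f(x)|\}=[a,\dot f(x)].
\end{equation}

\begin{thm}\label{thm:center}
The center of the KKS bracket is $Z=|\K[[x]]|+\sum_i|\K[[x_i]]|$.
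\end{thm}

The proof is in Appendix \ref{app}.

The map $\mu^\alg:A\to|A|\otimes A$ sends a word $z_1\cdots z_m$ to
\[
\sum_{k<l,\ z_k=z_l}\Big(|z_{k+1}\cdots z_{l-1}|\otimes z_1\cdots z_kz_{l+1}\cdots z_m
-|z_k\cdots z_{l-1}|\otimes z_1\cdots z_{k-1}z_{l+1}\cdots z_m\Big).
\]
Equivalently, it is the unique map which kills the $x_i$ and satisfies the product rule
\begin{equation}\label{eq:prod}
\mu(ab)=\mu(a)(1\otimes b)+(1\otimes a)\mu(b)+(|\ |\otimes1)\kappa(a,b)
\end{equation}
with $(\mu,\kappa)=(\mu^\alg,\kappa^\alg)$. Writing $\alt(|b|\otimes c)=|b|\wedge|c|=|b|\otimes|c|-|c|\otimes|b|$, we set
\[
\delta^\alg(|a|)=-\alt\mu^\alg(a),\qquad q^\alg=(\ve\otimes1)\mu^\alg .
\]

Let $\tau$ be the derivation of $A$ with $\tau(x_i)=1$ for all $i$. Then
\begin{equation}\label{eq:qalg}
q^\alg(a)=\tr\kappa^\alg(a,-)+\tau(a).
\end{equation}
Indeed, both sides are quasi-derivations for $\kappa^\alg$. Both kill the $x_i$, because $\tr\kappa^\alg(x_i,-)=-1$.

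\section{The Goldman-Turaev Lie bialgebra}\label{sec:GT}

In this section, we define the loop operations, with the conventions of \cite{AKKN}, and read off their basic properties.

Arrange the holes of $\Sigma$ in a horizontal row. As the base point we use a horizontal segment at the bottom of the outer boundary. Let $\gamma_i$ be the lasso with a straight tail going clockwise around the $i$th hole from the left. Then $\gamma_1\cdots\gamma_n$ is the outer boundary, traversed clockwise.

By an \emph{arc} we mean a generic immersed path of rotation number $-\frac12$ which leaves the segment vertically and returns to it vertically, to the right of its starting point. Every element of $\pi$ is represented by an arc. Let $\alpha,\beta$ be transverse arcs, with the endpoints of $\alpha$ to the left of those of $\beta$. Let $\gamma$ be an arc, and let $\lambda$ be a generic closed curve of rotation number $0$. Set
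\begin{align*}
\kappa(\alpha,\beta)&=-\sum_{p\in\alpha\cap\beta}\sgn(\dot\alpha_p,\dot\beta_p)\ \beta_{<p}\alpha_{>p}\otimes\alpha_{<p}\beta_{>p},\\
\mu(\gamma)&=-\sum_{t<t',\ \gamma(t)=\gamma(t')}\sgn(\dot\gamma(t),\dot\gamma(t'))\ |\gamma_{[t,t']}|\otimes\gamma_{<t}\gamma_{>t'},\\
\delta^+(\lambda)&=\sum_{t\ne t',\ \lambda(t)=\lambda(t')}\sgn(\dot\lambda(t),\dot\lambda(t'))\ |\lambda_{[t,t']}|\otimes|\lambda_{[t',t]}| .
\end{align*}
Here $\sgn$ is the orientation of a pair of vectors, and the subscripts denote subpaths. It is classical that these sums depend only on the homotopy classes, once the rotation numbers are fixed as above \cite{Tu78,Tu91}; see also \cite{KK,MT14}. Up to sign, the Goldman bracket is $|\kappa'\kappa''|$.

\begin{prop}\label{prop:top}
The map $\kappa$ is a double bracket on $\K\pi$, and $(\mu,\kappa)$ satisfies \eqref{eq:prod}. Moreover, $\mu(\gamma_i)=0$, and
\begin{gather}
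\delta^+(|a|)=-\alt\mu(a)+|a|\wedge{\bf1},\label{eq:delta}\\
\kappa(\gamma_i,\gamma_k)=
\begin{cases}
0&(i<k),\\
1\otimes\gamma_i^2-\gamma_i\otimes\gamma_i&(i=k),\\
1\otimes\gamma_i\gamma_k-\gamma_i\otimes\gamma_k+\gamma_k\gamma_i\otimes1-\gamma_k\otimes\gamma_i&(i>k).
\end{cases}\label{eq:table}
\end{gather}
\end{prop}

\begin{proof}
Join the end of $\alpha$ to the start of $\beta$ by a small counterclockwise half-turn. The result is an arc representing $\alpha\beta$. Its crossings with a third arc lie on $\alpha$ or on $\beta$, which gives both Leibniz rules for $\kappa$. Its double points are those of $\alpha$, those of $\beta$, and the points of $\alpha\cap\beta$, which gives \eqref{eq:prod}. The arc $\gamma_i$ is embedded, so $\mu(\gamma_i)=0$.

Closing an arc $\gamma$ along the segment gives a curve of rotation number $-1$. One small counterclockwise curl corrects this to $0$, and it contributes $|\gamma|\wedge{\bf1}$ to $\delta^+$. This proves \eqref{eq:delta}.

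For $i<k$ the two lassos are disjoint. For $i>k$ their tails cross in four points. The two outgoing strands meet with $\sgn=+1$ and contribute $-\gamma_i\otimes\gamma_k$. Passing to the returning strand of either lasso changes the sign and moves that lasso to the other tensor factor. For $i=k$, let the second loop enclose the head of the first. Then only its outgoing strand crosses the first tail, so only the first two of the four terms occur.
\end{proof}

By the product rules, $\kappa$ and $\mu$ lower the filtration by powers of the augmentation ideal by at most $2$. Hence they extend to the completion $\widehat{\K\pi}$, and so does $\delta^+$ by \eqref{eq:delta}.

\section{Expansions and transfer of structures}\label{sec:exp}

In this section, we compute $\kappa_\theta$ and $q_\theta$.

Fix $F$ satisfying (KVI), and put $G=F^{-1}$. The expansion $\theta$ is an isomorphism of complete Hopf algebras $\widehat{\K\pi}\to A$. We use it to identify the two, and drop $\theta$ from the notation. Thus $\pi$ spans a dense subspace of $A$, and
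\[
\gamma_i=G_i^{-1}e^{x_i}G_i,\qquad\gamma_1\cdots\gamma_n=e^x .
\]

\begin{prop}\label{prop:kappa}
For all $a,b\in A$, we have $\kappa(a,b)=\kappa^\alg(a,b)+[b,B_a]$, where
\[
B_a=s(-\ad_x)\,C_a=s^-\otimes as^+-s^-a\otimes s^+ .
\]
\end{prop}

\begin{proof}
Both sides are double brackets, so we may take $a=\gamma_i$. Let $\phi$ be their difference, viewed as a double derivation in $b$, and put $C=C_{\gamma_i}$. The three values in \eqref{eq:table} are
\[
0,\qquad C\gamma_i=-[\gamma_i,1\otimes\gamma_i],\qquad C\gamma_k-\gamma_kC .
\]
So $\kappa(\gamma_i,-)$ is inner on each $\gamma_k$, and therefore on the conjugate $x_k$ of $\log\gamma_k$. By \eqref{eq:KKS}, $\phi$ is inner on each $x_k$ as well.

The Leibniz expansion of $\kappa(\gamma_i,\gamma_1\cdots\gamma_n)$ telescopes to $C\gamma_1\cdots\gamma_n$. Thus
\[
Ce^x=\kappa(\gamma_i,e^x)=\int_0^1e^{tx}\kappa(\gamma_i,x)e^{(1-t)x}\,dt
=\Big(\frac{e^{\ad_x}-1}{\ad_x}\,\kappa(\gamma_i,x)\Big)e^x .
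\]
Since $z/(e^z-1)=1+z\,s(-z)$, we obtain $\kappa(\gamma_i,x)=C+[x,B_{\gamma_i}]$. By \eqref{eq:KKS}, this means $\phi(x)=0$. Lemma \ref{lem:rigid} now gives $\phi=0$.
\end{proof}

In particular, $\kappa(a,-)$ and $\kappa^\alg(a,-)$ agree on $|A|$, so the Goldman bracket is linearized by $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $y_i=\gamma_i-1$ and $q=(\ve\otimes1)\mu$.

\medskip
\emph{Step 1: the matrix of the basis $y$.}
Applying $\iota$ to the definition of $J_G$ gives $G_i^{-1}x_i=\sum_kx_k\,\iota((J_G)_{ik})$. With $r(z)=(e^z-1)/z$, we have $y_i=G_i^{-1}x_i\,r(x_i)\,G_i$. Hence $y_i=\sum_kx_kP_{ki}$, where
\[
P=\iota(J_G)^{T}\,\diag(r(x_i))\,\diag(G_i)\in1+M_n(I).
\]
The map $M\mapsto\iota(M)^T$ is an anti-automorphism of $M_n(A)$. So Lemma \ref{lem:j} gives
\[
\ldet P=\iota j(G)+\sum_i|\log r(x_i)|+\sum_i|\log G_i| .
\]
Since $\log G_i\in L$, its class in $|A|$ is linear. By \eqref{eq:casimir}, we conclude that $\{a,\ldet P\}=\{a,\iota j(G)\}$.

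\medskip
\emph{Step 2: $q$ is a trace.}
We claim that
\begin{equation}\label{eq:qtop}
q(a)=\tr_y\kappa(a,-)+\tau(a).
\end{equation}
Both sides are quasi-derivations for $\kappa$, by \eqref{eq:prod} and Lemma \ref{lem:quasi}. Since $q(\gamma_i)=0$, it suffices to show that the right side kills $\gamma_i$.

We have $\pa^y_k(\gamma_l)=\delta_{kl}$, and $\pa_k^y(\gamma_k\gamma_i)=\gamma_i$ for $k\neq i$. So by \eqref{eq:table}, the $k$th term of $\tr_y\kappa(\gamma_i,-)$ is $0$ for $k>i$, is $-\gamma_i$ for $k=i$, and is $\gamma_i-\gamma_i=0$ for $k<i$. On the other hand, $\tau$ sends the generators to scalars, so it kills Lie monomials of degree $\ge2$. Hence $\tau(\log\gamma_i)=1$ and $\tau(\gamma_i)=\gamma_i$. This proves \eqref{eq:qtop}.

\medskip
\emph{Step 3: comparison.}
We have $B_a''B_a'=as^+s^--s^+s^-a=0$, because $s^+s^-=s(0)$. Also $(\ve\otimes1)B_a=(a-\ve(a))s(x)$. Apply to \eqref{eq:qtop} first Lemma \ref{lem:change}, and then Proposition \ref{prop:kappa} with Example \ref{ex:inner}:
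\begin{align*}
q(a)&=\tr\kappa(a,-)+\{a,\ldet P\}+\tau(a)\\
&=\tr\kappa^\alg(a,-)+\tau(a)+(a-\ve(a))s(x)+\{a,\iota j(G)\}.
\end{align*}
By \eqref{eq:qalg}, this is the required formula.
\end{proof}

\section{The Kashiwara-Vergne problem and homomorphic expansions}\label{sec:KV}

In this section, we pass from $q$ to $\mu$ and $\delta^+$, and prove Theorem \ref{thm:main}. Let $D$ denote the derivation $\{-,\iota j(G)\}$.

\subsection{Recovering the cobracket}

For $w\in A$, write $w^+\otimes w^-=(1\otimes\iota)\Delta(w)$. For $w=f(x)$, this is the tensor $f^+\otimes f^-$ of the introduction. To a linear map $p:A\to A$ we associate the map $\widehat p:A\to|A|\otimes A$ given by
\[
\widehat p(a)=\big|a_{(1)}\,p(a_{(2)})^-\big|\otimes p(a_{(2)})^+,
\qquad\text{where }\Delta(a)=a_{(1)}\otimes a_{(2)} .
\]
This construction is linear in $p$ and preserves the degree of homogeneous maps. For $\gamma\in\pi$, it reads $\widehat p(\gamma)=|\gamma\,p(\gamma)^-|\otimes p(\gamma)^+$. Evaluating on $\pi$, we find the following values:
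\begin{equation}\label{eq:hats}
\begin{array}{c|ccc}
p(a)&aw&wa&\ve(a)w\\ \hline
\widehat p(a)&|w^-|\otimes aw^+&|w^-|\otimes w^+a&|aw^-|\otimes w^+
\end{array}
\end{equation}

\begin{prop}\label{prop:recover}
For all $a\in A$,
\begin{align}
\mu(a)&=\mu^\alg(a)+|s^-|\otimes as^+-|as^-|\otimes s^++\widehat D(a),\label{eq:muD}\\
\delta^+(|a|)&=\delta^\alg(|a|)-\alt\widehat D(a).\label{eq:deltaD}
\end{align}
\end{prop}

\begin{proof}
For $\gamma\in\pi$, every term of $\mu(\gamma)$ has the form $\pm|\gamma\beta^{-1}|\otimes\beta$ with $\beta=\gamma_{<t}\gamma_{>t'}$. Hence $\mu=\widehat q$.

The maps $q^\alg$ and $\kappa^\alg$ have degree $-1$. By Theorem \ref{thm:key} and Proposition \ref{prop:kappa}, the differences $q-q^\alg$ and $\kappa-\kappa^\alg$ do not lower the degree. So the lowest order part of \eqref{eq:prod} says that $(\widehat{q^\alg},\kappa^\alg)$ satisfies the product rule. Also $\widehat{q^\alg}(x_i)=0$, because $q^\alg$ kills $1$ and $x_i$. Therefore $\widehat{q^\alg}=\mu^\alg$, and \eqref{eq:muD} follows from Theorem \ref{thm:key} and \eqref{eq:hats}.

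Since $s(z)+s(-z)=-1$, we have $s^-\otimes s^++s^+\otimes s^-=-1\otimes1$. So $\alt$ maps the two terms of \eqref{eq:muD} containing $s$ to
\[
|s^-|\wedge|as^+|+|s^+|\wedge|as^-|=|a|\wedge{\bf1}.
\]
Now \eqref{eq:deltaD} follows from \eqref{eq:delta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{{\rm(iii)} implies {\rm(i)} and \eqref{eq:mu}.}
By \eqref{eq:casimir}, $D(a)=[a,w]$ with $w=g(-x)$. By \eqref{eq:hats},
\[
\widehat D(a)=|w^-|\otimes[a,w^+]=|g^+|\otimes[a,g^-].
\]
So \eqref{eq:muD} becomes \eqref{eq:mu}. The second tensor factor is a commutator, so $\alt\widehat D=0$, and \eqref{eq:deltaD} gives (i).

\medskip
\emph{{\rm(i)} implies {\rm(ii)}.}
By \eqref{eq:deltaD}, for every $\gamma\in\pi$,
\[
0=(\ve\otimes1)\alt\widehat D(\gamma)=|D(\gamma)|-\iota\,|D(\gamma)\gamma^{-1}| .
\]
The map $c\mapsto|D(c)c^{-1}|$ is a homomorphism from $\exp(L)$ to the additive group $|A|$. It kills $e^{x_i}$ by \eqref{eq:ham}. Hence it kills the conjugate $\gamma_i$, and so all of $\pi$. Thus $|D(\gamma)|=0$ for all $\gamma\in\pi$, and $\iota j(G)$ is central by density. The center $Z$ is stable under $\iota$ by Theorem \ref{thm:center}, so $j(G)$ is central too.

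\medskip
\emph{{\rm(ii)} implies {\rm(iii)}.}
The element $j(G)$ has no constant term. By Theorem \ref{thm:center},
\[
j(G)=\sum_i|h_i(x_i)|-|h(x)|+\sum_ic_i|x_i|\qquad\text{with } h_i,h\in z^2\K[[z]].
\]
Fix $i$, and substitute $x_i=z$ and $x_k=0$ for $k\ne i$. The rows of $J_G$ other than the $i$th become those of the identity matrix. The entry $(J_G)_{ii}$ becomes the image of $G_i$, which is $e^{cz}$ for some $c\in\K$. By Lemma \ref{lem:j}, $j(G)$ becomes $cz$. Hence $h_i=h$. \qed

\begin{rem}
The linear terms in (iii) can be removed without changing $\theta$. The element $K=(e^{c_1x_1},\dots,e^{c_nx_n})\in\taut$ acts trivially on $A$, and $j(K)=\sum_ic_i|x_i|$ by Lemma \ref{lem:j}. So $FK$ satisfies both KV equations exactly.
\end{rem}

\appendix
\section{Proof of Theorem \ref{thm:center}}\label{app}

Elements of $Z$ are central by \eqref{eq:casimir}. For the converse, it suffices to consider a homogeneous central element $H$ of degree $m=d+1$. We may assume $d\ge1$ and $n\ge2$, since otherwise $H\in Z$ trivially.

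Fix $i\ne k$, and put $w=H_i-H_k$. By \eqref{eq:ham},
\begin{equation}\label{eq:test}
0=|\{x_i^mx_k^m,H\}|=\big|[x_i^m,H_i]x_k^m+x_i^m[x_k^m,H_k]\big|=|w\,x_k^mx_i^m|-|w\,x_i^mx_k^m| .
\end{equation}
Let $v$ be a word of length $d$. Since $d<m$, the cyclic word $|v\,x_k^mx_i^m|$ has exactly one maximal run of $x_k$'s of length $\ge m$, and exactly one such run of $x_i$'s. The first run is immediately followed by the second. Cutting at this junction recovers $v$, so there is no cancellation within $|w\,x_k^mx_i^m|$.

Consequently, if $v$ occurs in $w$, then \eqref{eq:test} gives $|v\,x_k^mx_i^m|=|v'x_i^mx_k^m|$ for some word $v'$ of length $d$. In this cyclic word each of the two long runs is immediately followed by the other. So there are no other letters, and $v$ has the form $x_i^px_k^{d-p}$. By symmetry, $v$ also has the form $x_k^{p'}x_i^{d-p'}$. We conclude that
\[
H_i-H_k\in\K x_i^d+\K x_k^d\qquad\text{for all } i\ne k .
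\]

In particular, the coefficient of $x_i^d$ is the same in all $H_k$ with $k\ne i$. Adding a multiple of $|x_i^m|$ to $H$ changes only the coefficient of $x_i^d$ in $H_i$. So, modulo $Z$, we may assume that $H_1=\dots=H_n=:u$.

By \eqref{eq:ham}, both $\sum_ix_iH_i$ and $\sum_iH_ix_i$ are the sum of all rotations of the words of $H$. Hence $xu=ux$ and $mH=|xu|$. Now $x,x_2,\dots,x_n$ freely generate $A$, and a homogeneous element commuting with a free generator is a multiple of a power of it. Therefore $u\in\K x^d$ and $H\in\K|x^m|\subset Z$. \qed

\end{document}
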